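\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Weakly compact subalgebras and proper cocycles]{A short proof of the
Ozawa--Popa theorems\\ on weakly compact subalgebras and proper cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{cora}{Corollary}
\renewcommand{\thecora}{\Alph{cora}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Nor}{{\mathcal N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\varphi}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\hk}{{\mathcal K}}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
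\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newcommand{\HH}{$(\mathrm{HH})$}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Lim}{Lim}
\begin{document}
\begin{abstract}
Ozawa and Popa proved that if a group $\G$ has a proper $1$-cocycle into a
non-amenable representation, then every regular weakly compact subalgebra of
a finite crossed product $Q\rtimes\G$ embeds into $Q$. We derive this from
two applications of the Cauchy--Schwarz inequality to a single state.
The same two lemmas give a short proof of their theorem on amenability of
normalizers.
\end{abstract}
\maketitle

\section{Introduction}
A group measure space $\mathrm{II}_1$ factor $L^\infty(X)\rtimes\G$ determines
the orbit equivalence relation of the action as soon as $L^\infty(X)$ is its
only Cartan subalgebra, up to unitary conjugacy. The first factors with this
property were found by Ozawa and Popa (\cite{I}), and come from profinite
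actions of free groups. Their method has two halves. An approximation
property shows that every Cartan subalgebra is weakly compact, and the
geometry of the group then locates the weakly compact subalgebras.
In \cite{II}, they carried out the second half for the groups below.
The purpose of this paper is to give an elementary proof of that result.

\begin{defn}[\cite{II}]
Let $\G$ be a countable non-amenable group and $(\pi,\hk)$ be a unitary
representation. A \emph{proper $1$-cocycle} is a map $b\colon\G\to\hk$ such
that $b(gh)=b(g)+\pi_gb(h)$ and $\|b(g)\|\to\infty$ as $g\to\infty$.
The group has \emph{the property {\HH}} if such a map exists for some $\pi$
which is non-amenable, that is, $\B(\hk)$ carries no $\Ad\pi$-invariant state
(\cite{bekka}). It has \emph{the property strong {\HH}} if such a map exists
for some $\pi$ weakly contained in the regular representation.
A superscript $+$ adds the complete metric approximation property.
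\end{defn}

The main theorem of \cite{II} reads as follows. Weak compactness and the
relation $\preceq_M$ are recalled in Section \ref{sec:prelim}.

\begin{thmA}[Ozawa--Popa]\label{thm:A}
Suppose that $\G$ has the property {\HH} and acts in a trace-preserving way
on a finite von Neumann algebra $(Q,\tau)$. Then every regular weakly compact
von Neumann subalgebra $P$ of $M=Q\rtimes\G$ satisfies $P\preceq_MQ$.
\end{thmA}

\begin{cora}\label{cor:A}
If $\G$ has the property {\HH}$^+$, then there is no Cartan subalgebra in
$L(\G)$. For a free ergodic profinite probability-measure-preserving action
$\G\curvearrowright X$, every Cartan subalgebra of $L^\infty(X)\rtimes\G$ is
unitarily conjugate to $L^\infty(X)$.
\end{cora}

Under the stronger hypothesis on $\G$, the subalgebra need not be regular.

\begin{thmA}[Ozawa--Popa]\label{thm:B}
Suppose that $\G$ has the property strong {\HH} and acts in a trace-preserving
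way on a finite amenable von Neumann algebra $(Q,\tau)$. Let $P$ be an
amenable von Neumann subalgebra of $M=Q\rtimes\G$ with $P\not\preceq_MQ$.
If a subgroup $\GG\subset\Nor_M(P)$ acts weakly compactly on $P$,
then $\GG''$ is amenable.
\end{thmA}

\begin{cora}\label{cor:B}
If $\G$ has the property strong {\HH}$^+$, then $\Nor_{L(\G)}(P)''$ is
amenable for every diffuse amenable von Neumann subalgebra $P\subset L(\G)$.
\end{cora}

The difficulty in both theorems is that the cocycle controls only finite sums
$\sum a_gu_g$, while nothing is known about the Fourier expansions of the
unitaries which normalize $P$. The proof in \cite{II} overcomes this with
Peterson's estimates for closable derivations (\cite{peterson}) and the
noncommutative little Grothendieck theorem. Sinclair (\cite{sinclair})
replaced the derivation by the Gaussian deformation, which is also the tool of
Popa and Vaes (\cite{pv}). Chifan and Sinclair (\cite{cs}) extended the method
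to bi-exact groups. A softer approach to Theorem \ref{thm:A} was found by
Boutonnet, Ioana and Peterson (\cite[Theorem 1.4]{bip}), who work with functions
on a boundary of $\G$ and pass to a bidual. Ding, Kunnawalkam Elayavalli and
Peterson (\cite[Theorem 6.11]{dkep}) instead use an operator system defined by
a strong bimodule completion of the compact operators. Both constructions
provide a place where a boundary function commutes with the right action of
the whole of $M$.

Our proof of Theorem \ref{thm:A} is closest to these last two, and we take from
them the plan of evaluating the state given by weak compactness on boundary
functions. Our observation is that no such construction is needed. It suffices
to extend one scalar identity from finite sums to $M$, and that identity is
continuous for the $2$-norm (Lemma \ref{lem:central}). The earlier arguments also
need a criterion for $P\preceq_MQ$, such as \cite[Lemma 3.3]{II}, which is proved
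there with quasi-central approximate units and is quoted in \cite{bip}. We obtain
the case we need from the Riesz representation theorem (Lemma \ref{lem:vanish}).
The entire proof is in Sections \ref{sec:prelim} and \ref{sec:A}. It involves
no deformation, bidual or completion, and it quotes no result of
deformation/rigidity theory.

For Theorem \ref{thm:B}, we apply the same lemmas after composing the state with
a Stinespring dilation of Schoenberg's multipliers. This dilation is the Hilbert
space form of the deformation in \cite{sinclair}. The resulting state restricts
to the trace on $M$ from the outset. Hence Haagerup's amenability criterion and
the corner-by-corner arguments of \cite{II,sinclair} are not needed either.

\section{Preliminary Results}\label{sec:prelim}
Throughout, $M=Q\rtimes\G$ has its canonical trace $\tau$ and canonical
unitaries $u_g$. It acts on $L^2(M)$ by left multiplication, and $\rho(y)$
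denotes right multiplication by $y\in M$. The symbol $\Lim$ stands for a limit
along a cofinal ultrafilter. For a von Neumann subalgebra $P\subset M$, we write
$\Nor_M(P)=\{u\in\U(M) : uPu^*=P\}$, and $P$ is \emph{regular} if
$\Nor_M(P)''=M$. A state $\p$ is \emph{$P$-central} if $\p(xS)=\p(Sx)$ for all
$x\in P$ and all $S$.

Let $E_Q$ be the $\tau$-preserving conditional expectation onto $Q$, and $e_Q$ be
the projection onto $L^2(Q)$, so that $e_Qxe_Q=E_Q(x)e_Q$. The basic construction
$\ip{M,e_Q}$ has the semi-finite trace given by $\Tr(xe_Qy)=\tau(xy)$.
As in \cite{popa,II}, the notation $P\preceq_MQ$ means that $P'\cap\ip{M,e_Q}$
contains a non-zero projection of finite trace.

The projections $e_g=u_ge_Qu_g^*$ onto the subspaces $L^2(Q)u_g$ are orthogonal
and sum to $1$. We identify $f\in\ell^\infty(\G)$ with the operator
$\sum_gf(g)e_g$. Then, for $a\in Q$ and $s,h\in\G$,
\begin{equation}\label{eq:translate}
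u_s^*fu_s=f(s\,\cdot\,)\quad\mbox{and}\quad
[f,\rho(au_h)]=\rho(au_h)\bigl(f(\,\cdot\,h)-f\bigr).
\end{equation}

\begin{defn}[\cite{I,II}]
A subgroup $\GG\subset\Nor_M(P)$ \emph{acts weakly compactly} on $P$ if some net
$\eta_n\in L^2(P\vt\bar{P})_+$ satisfies
\begin{enumerate}
\item $\|(v\otimes\bar{v})\eta_n-\eta_n\|_2\to0$ for each $v\in\U(P)$;
\item $\|(u\otimes\bar{u})\eta_n(u\otimes\bar{u})^*-\eta_n\|_2\to0$
for each $u\in\GG$;
\item $\ip{(a\otimes1)\eta_n,\eta_n}=\tau(a)$ for each $a\in P$.
\end{enumerate}
When this holds for $\GG=\Nor_M(P)$, the subalgebra $P$ is \emph{weakly compact}.
\end{defn}

Given such a net, regard it in $L^2(M)\otimes L^2(\bar{M})$ and define a state by
\begin{equation}\label{eq:phi}
\p(S)=\Lim_n\ip{(S\otimes1)\eta_n,\eta_n},\qquad S\in\B(L^2(M)).
\end{equation}
By (1), it is $P$-central. By (2), it is invariant under conjugation by
$u\rho(u)^*$ for $u\in\GG$. By (3), one has $\p(x)=\tau(E_P(x))=\tau(x)$ for
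$x\in M$. Since $\eta_n^*=\eta_n$, one also has $\p(\rho(x))=\tau(x)$.

The first lemma is the case of \cite[Lemma 3.3]{II} that we need. The operator
inequality with which the proof begins is taken from there.

\begin{lem}\label{lem:vanish}
If $P\not\preceq_MQ$, then $\p(Sf)=0$ for all $f\in c_0(\G)$ and
$S\in\B(L^2(M))$.
\end{lem}
\begin{proof}
Let $T=\sum_ix_ie_Qy_i$ be a finite sum with $x_i,y_i\in M$. The matrix
$[E_Q(x_i^*x_j)]$ is positive and its entries commute with $e_Q$, so
\[
T^*T=\sum_{i,j}y_i^*E_Q(x_i^*x_j)e_Qy_j\le\sum_{i,j}y_i^*E_Q(x_i^*x_j)y_j.
\]
The right hand side lies in $M$, where $\p=\tau$, and its value under $\tau$ is
$\Tr(T^*T)$. Therefore
\[
|\p(T)|^2\le\p(T^*T)\le\Tr(T^*T).
\]
Thus there is a unique $d$ in the closure of these sums in
$L^2(\ip{M,e_Q},\Tr)$ such that $\p(T)=\ip{T,d}$ for all of them.
As $\p$ is $P$-central, uniqueness gives $vdv^*=d$ for $v\in\U(P)$.
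The spectral projections $\chi_{(r,\infty)}(|d|)$, $r>0$, then commute with $P$
and have finite trace. By assumption they vanish, and so $d=0$.
In particular $\p(e_g)=0$ for all $g$. It follows that $\p(f^*f)=0$ for
$f\in c_0(\G)$, and the Cauchy--Schwarz inequality gives $\p(Sf)=0$.
\end{proof}

We state the second lemma for a general $M$-$M$ bimodule $\hh$, with left and
right actions $\lambda$ and $\rho$. Only $\hh=L^2(M)$ is used for
Theorem \ref{thm:A}. Call a state $\omega$ on $\B(\hh)$ \emph{$\GG$-balanced} if
$\omega\circ\lambda=\tau=\omega\circ\rho$ and
\begin{equation}\label{eq:balanced}
\omega(w_uS)=\omega(Sw_u),\quad\mbox{where }w_u=\lambda(u)\rho(u)^*,
\end{equation}
for all $u\in\GG$ and $S\in\B(\hh)$. We saw above that $\p$ is $\GG$-balanced.

\begin{lem}\label{lem:central}
Let $\omega$ be $\GG$-balanced. Suppose that $T\in\B(\hh)$ satisfies
\[
\omega\bigl(S[T,\rho(au_h)]\bigr)=0
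\quad\mbox{for all $a\in Q$, $h\in\G$ and $S\in\B(\hh)$.}
\]
Then $\omega(T\lambda(x))=\omega(\lambda(x)T)$ for every $x\in\GG''$.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality, both $|\omega(S\rho(y))|$ and
$|\omega(\rho(y)S)|$ are at most $\|S\|\,\|y\|_2$, and the same holds with
$\lambda$ in place of $\rho$. Fix $u\in\GG$. For $y=au_h$, the hypothesis and
\eqref{eq:balanced} give
\[
\omega(w_uT\rho(y))=\omega(w_u\rho(y)T)=\omega(\rho(y)Tw_u).
\]
The two outer terms are linear and $\|\cdot\|_2$-continuous in $y$. Hence they
agree for all $y\in M$, and we take $y=u$.
Since $\rho(u)w_u=w_u\rho(u)=\lambda(u)$, two more uses of \eqref{eq:balanced} give
\[
\omega(T\lambda(u))=\omega(w_uT\rho(u))=\omega(\rho(u)Tw_u)=\omega(\lambda(u)T).
\]
This suffices, because the linear span of $\GG$ is $\|\cdot\|_2$-dense in $\GG''$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}
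The functions $f_X$ below are those used in \cite[Proposition 2.1]{II} to rule out
inner amenability; see also \cite[Section 3.3]{bip}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume that $P\not\preceq_MQ$, and let $\p$ be the state \eqref{eq:phi} for
$\GG=\Nor_M(P)$. Let $b$ be a proper $1$-cocycle into a non-amenable
representation $(\pi,\hk)$. Put $\beta(g)=b(g)/\|b(g)\|$, and let $\beta(g)$ be
any unit vector at the finitely many points where $b(g)=0$.
For $X\in\B(\hk)$, define $f_X\in\ell^\infty(\G)$ by
\[
f_X(g)=\ip{X\beta(g),\beta(g)}.
\]
Fix $s,h\in\G$. The vector $b(sgh)-\pi_sb(g)=b(s)+\pi_{sg}b(h)$ is bounded in $g$,
while $\|b(g)\|\to\infty$. Hence $\|\beta(sgh)-\pi_s\beta(g)\|\to0$ as
$g\to\infty$, and so
\begin{equation}\label{eq:boundary}
f_X(\,\cdot\,h)-f_X\in c_0(\G)\quad\mbox{and}\quad
f_X(s\,\cdot\,)-f_{\pi_s^*X\pi_s}\in c_0(\G).
\end{equation}
Let $T=u_s^*f_X$. By \eqref{eq:translate},
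\[
[T,\rho(au_h)]=u_s^*\rho(au_h)\bigl(f_X(\,\cdot\,h)-f_X\bigr).
\]
Thus $T$ satisfies the hypothesis of Lemma \ref{lem:central}, by
\eqref{eq:boundary} and Lemma \ref{lem:vanish}. Since $P$ is regular, we may take
$x=u_s$ in that lemma, and we get
\[
\p(f_X)=\p(u_sT)=\p(Tu_s)=\p(f_X(s\,\cdot\,))=\p(f_{\pi_s^*X\pi_s}).
\]
So $X\mapsto\p(f_X)$ is an $\Ad\pi$-invariant state on $\B(\hk)$.
This is a contradiction.
\end{proof}

\begin{rem}
The proof shows that $\p$ is invariant under left translations on the algebra of
all $f\in\ell^\infty(\G)$ with $f(\,\cdot\,h)-f\in c_0(\G)$ for every $h$.
A group is properly proximal precisely when this algebra has no such state
(\cite{bip,dkep}). The same argument therefore gives Theorem \ref{thm:A} for all
properly proximal groups, and with it the uniqueness of weakly compact Cartan
subalgebras proved in \cite{bip}.
\end{rem}

\section{Schoenberg's Deformation}
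Let $(\mu,\mathcal E)$ be a unitary representation of $\G$. With the unitary
$Z=\sum_ge_g\otimes\mu_g$ on $L^2(M)\otimes\mathcal E$, define a faithful normal
representation of $M$ by $\lambda_\mu(x)=Z(x\otimes1)Z^*$. It satisfies
$\lambda_\mu(au_s)=au_s\otimes\mu_s$, so its range lies in $M\vt\B(\mathcal E)$.
For every $x\in M$, one has
\begin{equation}\label{eq:blocks}
(e_g\otimes1)\lambda_\mu(x)(e_h\otimes1)=e_gxe_h\otimes\mu_{gh^{-1}}.
\end{equation}

Now let $b$ be a proper $1$-cocycle into $(\pi,\hk)$. We use the exponential
vectors which realize Schoenberg's Gaussian kernel (\cite{schoenberg,ps}). Put
\[
\FF=\bigoplus_{k\geq0}(\hk\oplus\bar{\hk})^{\otimes k},\qquad
\sigma=\bigoplus_{k\geq0}(\pi\oplus\bar{\pi})^{\otimes k},\qquad
\kappa(\xi)=e^{-\|\xi\|^2}\sum_{k\geq0}
\frac{(\xi\oplus\bar{\xi})^{\otimes k}}{\sqrt{k!}}
\]
for $\xi\in\hk$. Then $\ip{\kappa(\xi),\kappa(\zeta)}=e^{-\|\xi-\zeta\|^2}$ and
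$\sigma_g\kappa(\xi)=\kappa(\pi_g\xi)$. Let $p_k$ be the projection of $\FF$ onto
its $k$-th summand. We make $\hh=L^2(M)\otimes\FF$ a bimodule with the left action
$\lambda=\lambda_\sigma$ and the right action $\rho(y)\otimes1$, again written
$\rho(y)$. For $t>0$, define an isometry $V_t\colon L^2(M)\to\hh$ by
\[
V_t\xi=\xi\otimes\kappa(tb(g))\quad\mbox{for }\xi\in L^2(Q)u_g.
\]
The cocycle identity gives $\|b(sg)-\pi_sb(g)\|=\|b(s)\|=\|b(gs)-b(g)\|$.
Evaluating on each subspace $L^2(Q)u_g$, we obtain
\begin{equation}\label{eq:dilation}
V_t^*\lambda(x)V_t=m_t(x)\quad\mbox{and}\quad V_t^*\rho(x)V_t=\rho(m_t(x))
\end{equation}
for $x=au_s$, where $m_t(au_s)=e^{-t^2\|b(s)\|^2}au_s$. The left hand sides are
normal in $x$. Hence $m_t$ extends to a normal map on $M$ for which
\eqref{eq:dilation} holds everywhere. On $L^2(M)$, this map is
$\sum_ge^{-t^2\|b(g)\|^2}e_g$. Thus $\tau\circ m_t=\tau$, and
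$\|m_t(x)-x\|_2\to0$ as $t\to0$ for every $x\in M$.

\begin{lem}\label{lem:omega}
Suppose that $\GG$ acts weakly compactly on $P$ and that $P\not\preceq_MQ$.
With $\p$ as in \eqref{eq:phi}, the state
\[
\omega(S)=\Lim_{t\to0}\p(V_t^*SV_t)
\]
on $\B(\hh)$ is $\GG$-balanced, and $\omega(1\otimes p_k)=0$ for every $k$.
\end{lem}
\begin{proof}
The operator $V_t^*(1\otimes p_k)V_t$ is the function $g\mapsto e^{-r}r^k/k!$,
where $r=2t^2\|b(g)\|^2$. It belongs to $c_0(\G)$, so the last assertion follows
from Lemma \ref{lem:vanish}.

By \eqref{eq:dilation}, one has $\omega\circ\lambda=\tau=\omega\circ\rho$.
For operators $R\colon L^2(M)\to\hh$, write $\|R\|_\p=\p(R^*R)^{1/2}$.
Let $u\in\GG$. Expanding the squares and using \eqref{eq:dilation}, we find
\[
\|\lambda(u)V_t-V_tu\|_\p^2=\|\rho(u)V_t-V_t\rho(u)\|_\p^2
=2-2\operatorname{Re}\tau(u^*m_t(u)),
\]
which tends to $0$ with $t$. Since $\lambda(u)=\rho(u)w_u$, condition
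\eqref{eq:balanced} says that $\lambda(u)^*S\lambda(u)$ and $\rho(u)^*S\rho(u)$
have the same value under the state, for every $S$. This holds for $\p$.
By the Cauchy--Schwarz inequality, we conclude that
\begin{align*}
\omega(\lambda(u)^*S\lambda(u))&=\Lim_{t\to0}\p(u^*V_t^*SV_tu)\\
&=\Lim_{t\to0}\p(\rho(u)^*V_t^*SV_t\rho(u))=\omega(\rho(u)^*S\rho(u)).
\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:B}}
It remains to turn $\omega$ into a conditional expectation. This step is
standard. It uses Fell's absorption principle, Arveson's extension theorem and
multiplicative domains, for which we refer to \cite{bo}. As usual, amenability
of a von Neumann algebra means injectivity.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $N=\GG''$, and choose $b$ with $\pi$ weakly contained in the left regular
representation $\nu$. Let $\omega$ be as in Lemma \ref{lem:omega}. Every element
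of $M\vt\B(\FF)$ commutes with the right action, so $\omega$ is
$\lambda(N)$-central on that algebra by Lemma \ref{lem:central}.
Put $p=1-p_0$, and let $\mu$ be the restriction of $\sigma$ to $p\FF$.
Since $\omega(1\otimes p)=1$, the restriction of $\omega$ to the corner
$M\vt\B(p\FF)$ is a $\lambda_\mu(N)$-central state with
$\omega\circ\lambda_\mu=\tau$.

By Fell's principle, $\mu\cong(\pi\oplus\bar{\pi})\otimes\sigma$ is weakly
contained in $\nu$. By Arveson's theorem, there is then a unital completely
positive map $\theta\colon\B(\ell^2(\G))\to\B(p\FF)$ with $\theta(\nu_g)=\mu_g$.
Choose an orthonormal basis of $L^2(M)$ which is a union of bases of the subspaces
$L^2(Q)u_g$. Applying $\theta$ to each matrix entry in this basis defines a map
\[
\Theta\colon\B(L^2(M)\otimes\ell^2(\G))\to\B(L^2(M)\otimes p\FF).
\]
It is well-defined, unital and completely positive, as one sees on finite
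submatrices. It satisfies $\Theta(R\otimes1)=R\otimes1$ for $R\in\B(L^2(M))$, and
$\Theta\circ\lambda_\nu=\lambda_\mu$ on all of $M$ by \eqref{eq:blocks}.
So $\rho(M)\otimes1$ and $\lambda_\nu(M)$ lie in its multiplicative domain.
The former shows that $\Theta$ maps $M\vt\B(\ell^2(\G))$ into $M\vt\B(p\FF)$.
The latter shows that $\psi=\omega\circ\Theta$ is a $\lambda_\nu(N)$-central
state on $M\vt\B(\ell^2(\G))$. Moreover, $\psi\circ\lambda_\nu=\tau$.

Let $q_h$ be the projection of $\ell^2(\G)$ onto $\C\delta_h$, and let
$Y=\sum_hu_h\otimes q_h$. Since
\[
Y^*\lambda_\nu(au_s)Y=\sum_hu_{sh}^*au_{sh}\otimes\nu_sq_h\in Q\vt\B(\ell^2(\G)),
\]
the algebra $\lambda_\nu(M)$ is contained in the injective von Neumann algebra
\[
\mathcal B=Y\bigl(Q\vt\B(\ell^2(\G))\bigr)Y^*\subset M\vt\B(\ell^2(\G)).
\]
For $T\in\mathcal B_+$, centrality shows that the functional
$x\mapsto\psi(T\lambda_\nu(x))$ on $N$ lies between $0$ and $\|T\|\tau$.
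It is therefore equal to $\tau(E(T)\,\cdot\,)$ for a unique $E(T)\in N_+$.
This defines a positive linear map $E\colon\mathcal B\to N$ with
$E(\lambda_\nu(x))=x$ for $x\in N$. Thus $\lambda_\nu\circ E$ is a conditional
expectation from $\mathcal B$ onto $\lambda_\nu(N)$, and $N$ is injective.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:A} and \ref{cor:B}]
We argue as in \cite{II}, and only here do we quote \cite{I} and \cite{popa}.
If $\G$ has the complete metric approximation property, then so do $L(\G)$ and the
crossed products by its profinite actions (\cite[Sections 2 and 3]{I}). In a finite
von Neumann algebra with this property, all amenable subalgebras are weakly compact
(\cite[Theorem 3.5]{I}). A diffuse subalgebra $P\subset L(\G)$ never satisfies
$P\preceq_{L(\G)}\C$, and every maximal abelian subalgebra of $L(\G)$ is diffuse
because $\G$ is infinite. The assertions on $L(\G)$ thus follow from
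Theorems \ref{thm:A} and \ref{thm:B}. The remaining assertion follows from
Theorem \ref{thm:A}, since Cartan subalgebras $A$ and $B$ of a $\mathrm{II}_1$
factor $M$ with $A\preceq_MB$ are unitarily conjugate (\cite[Theorem A.1]{popa}).
\end{proof}

\begin{rem}
The conclusion of Theorem \ref{thm:B} still holds if one only assumes that
$(\pi\oplus\bar{\pi})^{\otimes k}$ is weakly contained in the regular
representation for some $k\geq1$. Indeed, take $p=1-p_0-\cdots-p_{k-1}$ in the
proof. Then $\omega(1\otimes p)=1$ by Lemma \ref{lem:omega}, and
$\mu\cong(\pi\oplus\bar{\pi})^{\otimes k}\otimes\sigma$. For $Q=\C$, this is
Sinclair's theorem (\cite[Theorem 3.2]{sinclair}), which he proved using tensor
powers of bimodules.
\end{rem}

\end{document}
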